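# Typical and averaged quantum Loschmidt echo in the crossover region: exact decay laws for Anosov maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the semiclassical decay of the quantum Loschmidt echo (fidelity) of coherent states for a class of nonlinear, uniformly hyperbolic kicked maps. The perturbation is static and has strength $\sigma\hbar$, with $\sigma$ fixed but not necessarily small. No average over perturbations and no diagonal approximation are used. After an initial shoulder, the individual fidelity decays at a rate $\gamma(\sigma)$ given by a Ruelle resonance of a twisted classical operator. With the shoulders subtracted, the arithmetic and logarithmic averages agree up to bounded factors. Without the subtraction, they differ by a power of $\hbar$ whenever the expansion rate fluctuates. We obtain the exponents of all moments, which include a perturbation-independent stage, and a log-normal limit law. The rate $\gamma(\sigma)$ follows the golden rule at small $\sigma$ and is bounded on average by twice the maximal expansion rate. For weakly nonlinear maps, it equals the Lyapunov exponent at most on a discrete set of $\sigma$.

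## I. Introduction

Let $U_0$ and $U$ be the Floquet operators of a chaotic system without and with a perturbation $\kappa V$. The Loschmidt echo of a coherent state $\psi_x$ centered at the phase-space point $x$ is

$$M(t,x)=|m(t,x)|^2,\qquad m(t,x)=\langle\psi_x|U^{-t}U_0^t|\psi_x\rangle . \tag{1}$$

This quantity was proposed by Peres [1] as a measure of the stability of quantum motion. For weak perturbations its average decays at the golden rule rate $\Gamma\propto(\kappa/\hbar)^2$ [2,3]. For stronger ones, Jalabert and Pastawski [4] predicted decay at the Lyapunov exponent $\lambda$. The rate $\min(\Gamma,\lambda)$ was proposed in Ref. [2] to cover both cases.

Wang and Li [5] examined the crossover numerically in the kicked top. They removed from each $M(t,x)$ its initial plateau, or shoulder. The arithmetic average $M_1$ then decayed more slowly than $e^{-\lambda t}$, while the logarithmic average $M_2$ decayed at a rate close to $\lambda$. They expected the two rates to merge as $\hbar\to0$ at fixed $\sigma=\kappa/\hbar$, and attributed the finite width of the crossover to finite $\hbar$.

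Silvestrov, Tworzydło and Beenakker [6] related the slower decay to fluctuations of the finite-time Lyapunov exponent, and argued that the average becomes representative after the Ehrenfest time. Further semiclassical theories treat strong perturbations [7] and the variance of $M$ [8]. Decay rates oscillating around $\lambda$ have been observed [9], and transfer matrices have been applied to the averaged amplitude in the baker map [10]. These studies rely on numerics or uncontrolled approximations. The rigorous works on chaotic semiclassical echoes known to us [11] do not determine the decay rate in the crossover region.

We address three problems in the limit $\hbar\to0$ at fixed $\sigma$:

(i) How does an individual fidelity decay, and do $M_1$ and $M_2$ have the same rate?

(ii) How large are the fluctuations at a given time, and how do they affect the average?

(iii) Does the crossover become a sharp transition to the rate $\lambda$?

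Section II introduces the classical rate $\gamma(\sigma)$. Section III treats the quantum problem for uniformly hyperbolic kicked maps. Theorem 1 determines the individual fidelity up to a controlled factor and shows that $M_1$ and $M_2$ both decay at the rate $\gamma(\sigma)$. Theorem 2 gives the exponents of all moments and shows that the fluctuations grow in the classical limit. Theorem 3 describes $\gamma(\sigma)$ and answers (iii) in the negative for weakly nonlinear maps. Section IV discusses the scope of these results.

## II. Function $\gamma(\sigma)$ as a resonance of a twisted classical operator

Throughout, $\langle\cdot\rangle$ denotes the area average over the torus $\mathbb R^2/\mathbb Z^2$. We write $A\asymp B$ if $A/B$ lies between two positive constants. Constants may depend on the map, $V$, $\sigma$ and other fixed parameters, but not on $\hbar$, $t$ or $x$.

Let $T$ be a smooth area-preserving Anosov map and $V$ a smooth real function. Define

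$$K_\sigma f=e^{i\sigma V}f\circ T,\qquad S_\tau V=\sum_{j=0}^{\tau-1}V\circ T^j ,$$

so that $K_\sigma^\tau1=e^{i\sigma S_\tau V}$.

We use a result of Faure, Roy and Sjöstrand (Ref. [12], Lemma 2, Theorem 1 and Sect. 2.1). For every $\epsilon>0$ there is a Sobolev space $\mathcal H$ of variable order with the following properties.

- Smooth functions are dense in $\mathcal H$ and act on it by bounded multiplication.
- Near the covectors that annihilate the unstable direction, the order is a positive constant, which can be taken as large as desired.
- For real $\sigma$, $K_\sigma$ is the sum of a compact operator and an operator of norm less than $\epsilon$.

The eigenvalues $z_j$ outside the disk of radius $\epsilon$ are the Ruelle resonances. With $P_j$ their spectral projectors, and $\epsilon$ slightly enlarged if necessary, there is a finite expansion

$$K_\sigma^\tau f=\sum_{j,l}\binom{\tau}{l}z_j^{\tau-l}(K_\sigma-z_j)^lP_jf+O(\epsilon^\tau). \tag{2}$$

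The nonzero vectors in this sum are linearly independent distributions, so a smooth test function can select any one of them. The resonances are therefore exactly the exponentials occurring in $\langle gK_\sigma^\tau f\rangle$ for smooth $f,g$. It follows that they do not depend on $\mathcal H$, that $|z_j|\le1$, and that $K_{-\sigma}$ has the resonances $\bar z_j$.

Define $\gamma(\sigma)\in[0,\infty]$ by

$$e^{-\gamma(\sigma)/2}=\sup_{g\in C^\infty}\ \limsup_{\tau\to\infty}\left|\langle g\,e^{i\sigma S_\tau V}\rangle\right|^{1/\tau}. \tag{3}$$

Until Sect. III E we assume $\gamma<\infty$. Theorem 3 shows that this holds for all small $\sigma$ and for almost every $\sigma$.

Choose $\epsilon<e^{-\gamma/2}$ and normalize $\|1\|_{\mathcal H}=1$. By Eq. (2), $e^{-\gamma/2}$ is the largest $|z_j|$ with $P_j1\ne0$. Moreover, for some integer $d\ge0$,

$$\|K_\sigma^\tau1\|_{\mathcal H}^2\asymp E(\tau),\qquad E(\tau)=(1+\tau)^{2d}e^{-\gamma\tau}\quad(\tau\ge0). \tag{4}$$

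We set $E(\tau)=1$ for $\tau<0$. The unit vectors $f_\tau=K_\sigma^\tau1/\|K_\sigma^\tau1\|_{\mathcal H}$ approach a finite-dimensional subspace. Their closure $\mathcal K$ is therefore compact.

## III. Analytical Study of Fidelity and Its Averages

### A. The model

Let $F(q)=kq^2/2+F_0(q)$, where $k$ is a positive integer, $F_0$ is smooth and 1-periodic, and $F''>0$. We consider the perturbed cat map

$$T(q,p)=\big(q+p+F'(q),\ p+F'(q)\big).$$

The nonlinearity $F_0$ need not be small. For any smooth real 1-periodic $V(q)$, the Floquet operators are

$$U_0=e^{-i\hat p^2/2\hbar}e^{iF(\hat q)/\hbar},\qquad U=U_0\,e^{-i\sigma V(\hat q)} .$$

We take $\hbar=1/(2\pi N)$ with $N$ even. The periodization $(\Pi\psi)_j=N^{-1/2}\sum_{n\in\mathbb Z}\psi(j/N+n)$ intertwines these operators with unitary $N\times N$ matrices, which are the operators in Eq. (1). For $x=(q_0,p_0)$, the state $\psi_x$ is the normalized periodization of

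$$(\pi\hbar)^{-1/4}\exp\left[ip_0(q-q_0)/\hbar-(q-q_0)^2/2\hbar\right].$$

The cone of slopes $[0,1]$ is strictly invariant and expanded, so $T$ is Anosov. Let $u(x)$ be the unstable slope. The expansion of the $q$ coordinate along the unstable direction is $J=1+u+F''>1$. Put

$$J_n=\prod_{j=0}^{n-1}J\circ T^j,\qquad \lambda=\langle\ln J\rangle,\qquad \lambda_{\max}=\lim_{n\to\infty}\frac1n\ln\max J_n .$$

We use the following standard facts [13]. The function $u$ is $C^1$, and each unstable leaf is dense in the torus. Lifted to the plane, the leaves are graphs over $q$. Their derivatives of each positive order are uniformly bounded and depend continuously on the leaf.

On the leaf through $x$, introduce a coordinate $s$ vanishing at $x$ by

$$\frac{ds}{dq}(x')=\prod_{j\ge1}\frac{J(T^{-j}x)}{J(T^{-j}x')},$$

and let $X_x(s)$ be the point with coordinate $s$. This formula gives

$$TX_x(s)=X_{Tx}\big(J(x)s\big), \tag{5}$$

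and shows that coordinates based at two points of one leaf are affinely related. The conditional measures of area on the leaves are proportional to $ds$ [13]. Applying Eq. (5) $O(\ln|s|)$ times shows that $ds/dq$ and the derivatives of $X_x$ grow at most polynomially in $s$.

The relevant time scales are

$$L=\ln\hbar^{-1/2},\qquad t_E=\frac{2L}{\lambda_{\max}},\qquad t_s(x)=\min\{n:J_n(x)\ge e^L\}.$$

We fix a small $\delta>0$ and work in the window

$$0\le t\le t_s(x)+(1-\delta)t_E . \tag{6}$$

Since $t_s\ge(\frac12-o(1))t_E$, this window contains all $t\le(\frac32-2\delta)t_E$, for every $x$.

### B. Fidelity amplitude beyond the Ehrenfest time

The first step is a form of the dephasing representation [14] with a uniform error bound. On the line we use the WKB method with a metaplectic correction, due to Schubert, Vallejos and Toscano [15]. We then control the interference between different windings around the torus. Let $\mathcal N_w$ be the centered normal density of variance $w^2$.

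**Proposition.** *Uniformly in $x$ and in the window (6),*

$$m(t,x)=\int\mathcal N_w(\xi)\,e^{i\sigma S_tV(X_x(\sqrt\hbar\,\xi))}\,d\xi+O(\sqrt\hbar). \tag{7}$$

*Here $w=w(t,x)\asymp1$, and $w$ is uniformly Lipschitz along unstable leaves.*

*Proof. Step 1: propagation on the line.* Follow the leaf $X_x$ in continuous time, with a kick just after each integer time. Its slope stays positive and bounded, so it remains a graph $p=\varphi_t'(q)$. The phase $\varphi_t$ solves the Hamilton–Jacobi equation between kicks and increases by $F$ at each kick.

Let $Q_t(s)$ be the position of the point that started at $X_x(s)$, and set

$$\rho_t=1/\partial_sQ_t,\qquad \theta_t=\sigma S_{\lceil t\rceil}V(X_x(s)).$$

With $q=Q_t(s)$ we have $\partial_q=\rho_t\partial_s$. Both $\ln\rho_t$ and $\theta_t$ are sums of leafwise smooth functions of earlier positions, and the backward motion contracts leaves exponentially. Hence, for $|s|\le1$ and $j\ge1$,

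$$|\partial_q^j\ln\rho_t|+|\partial_q^j\theta_t|\le C_j,\qquad \rho_t\le Ce^{-ct},\qquad |\partial_s\rho_t|=|\partial_q\ln\rho_t|\le C. \tag{8}$$

Write the wave function as $e^{i\varphi_t/\hbar}\rho_t^{1/2}b(t,s)$. Its norm equals that of $b$ in $L^2(ds)$. A kick multiplies $b$ by $e^{-i\sigma V}$. Between kicks the Schrödinger equation is exactly

$$\partial_tb=\tfrac{i\hbar}{2}\rho_t^{-1/2}\partial_q^2(\rho_t^{1/2}b). \tag{9}$$

Taylor expansion shows that the initial amplitude is

$$G_0(s)=(\pi\hbar)^{-1/4}e^{-(1+iu(x))s^2/2\hbar},$$

up to $O(\sqrt\hbar)$ in norm. Our approximate solution is

$$b=\chi\,e^{-i\theta_t}G_t,\qquad G_t=e^{i\hbar c_t\partial_s^2/2}G_0,\qquad c_t=\int_0^t\rho_{t'}(0)^2dt' .$$

Here $\chi$ is a smooth cutoff to $|s|\le\hbar^{1/2-\eta}$, with $0<\eta\ll\delta$. Since $c_t$ is bounded, $G_t$ has width of order $\sqrt\hbar$, and the cutoff produces only $O(\hbar^\infty)$ terms. Apart from these, the residual in Eq. (9) is

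$$-\tfrac{i\hbar}{2}\chi e^{-i\theta_t}\left[\big(\rho_t(s)^2-\rho_t(0)^2\big)G_t''+\rho_tA_1G_t'+A_0G_t\right],$$

where $A_0$, $A_1$ and their $q$ derivatives are bounded. By Eq. (8), the first coefficient is $O(|s|e^{-ct})$. The residual therefore has norm $O(\sqrt\hbar\,e^{-ct}+\hbar)$. Its integral over a time $O(L)$ is $O(\sqrt\hbar)$.

*Step 2: passage to the torus.* Let $\Pi_t$ denote free flight until time $\lceil t\rceil$, followed by $\Pi$. Let $Z_t$ be the lattice that this flight maps onto $\mathbb Z^2$. Poisson summation, together with the covariance of phase-space translations under free flight, gives

$$\langle\Pi_t\psi_1|\Pi_t\psi_2\rangle=\sum_{n\in Z_t}\omega_n\int\overline{\psi_1(q)}\,\psi_2(q+n_1)\,e^{-in_2q/\hbar}dq, \tag{10}$$

where $|\omega_n|=1$ and $\omega_0=1$.

The approximate solutions, the residuals and the cut-off initial error all have the form $e^{i\varphi_t/\hbar}a$. Their amplitudes are supported on the arc $|s|\le\hbar^{1/2-\eta}$ and satisfy

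$$|\partial_q^ja|\le C_j\hbar^{-C}\Omega^j,\qquad \Omega=1+\hbar^{-1/2-\eta}\max_{\rm arc}\rho_t .$$

We claim that for such states the terms $n\ne0$ in Eq. (10) sum to $O(\hbar^\infty)$. The phase of such a term has derivative $\Delta/\hbar$, where

$$\Delta(q)=\varphi_t'(q+n_1)-n_2-\varphi_t'(q).$$

If the arc is shorter than a sufficiently small constant, every contributing term has $|\Delta|\ge|n_2|/2\ge1/2$. Repeated integration by parts then proves the claim, because $\hbar\Omega\le C\hbar^{1/2-\eta}$.

Otherwise, $\rho_t\le C\hbar^{1/2-\eta}$ at some point of the arc. By the last bound in Eq. (8), this holds on the whole arc. Thus $\Omega\le C\hbar^{-2\eta}$.

To bound $\Delta$ from below, go back to the time $t_0=t_s-\lceil\delta t_E/4\rceil$. There $\rho_{t_0}(0)\ge c\hbar^{1/2-c\delta}$, so by Eq. (8) the arc has length $o(1)$ up to time $t_0$. The backward motion from $t$ to $t_0$ has Lipschitz constant at most

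$$Ce^{(\lambda_{\max}+\eta)(t-t_0)}\le\hbar^{-1+\delta/2}.$$

Let $z,z'$ be the points of the arc above $q$ and $q+n_1$, so that $|z'-(z+n)|=|\Delta(q)|$. The preimages of $z$ and $z'$ are $o(1)$ apart. Those of $z$ and $z+n$ differ by a nonzero integer vector. Hence

$$|\Delta(q)|\ge\tfrac12\hbar^{1-\delta/2}.$$

Next, $\Delta$ is the vertical distance between two leaves of a foliation with Lipschitz slope, so $|\Delta'|\le C|\Delta|$. Thus $|\Delta|$ varies by a bounded factor on unit intervals. Its derivatives of all positive orders are bounded. Interpolating between the zeroth and a high derivative gives $|\Delta^{(j)}|\le C_j\hbar^{-\eta}|\Delta|$.

Each integration by parts now gains a factor $C\hbar^{1-2\eta}/|\Delta|\le C\hbar^{\delta/2-2\eta}$. The arc has length polynomial in $1/\hbar$, and beyond a polynomial range of $n_2$ we have $|\Delta|\ge|n_2|/2$. The terms can therefore be summed, which proves the claim.

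*Step 3: the overlap.* By Step 2, the initial error and the residuals have the same norms on the torus as on the line, up to $O(\hbar^\infty)$. Duhamel's formula and unitarity on the torus show that the periodized approximation has error $O(\sqrt\hbar)$. This applies both to $U$ and, with $\sigma=0$, to $U_0$. Using Step 2 once more,

$$m(t,x)=\int|G_t(s)|^2e^{i\theta_t(s)}ds+O(\sqrt\hbar).$$

This is Eq. (7), with $2w^2=(1-c_tu)^2+c_t^2$.

Finally, moving $x$ to $X_x(s)$ replaces $\rho_t(0)$ by $\rho_t(s)/\rho_0(s)$. By Eq. (8), this changes $c_t$, and hence $w$, by $O(|s|)$. ∎

### C. Individual fidelity and averages with the shoulders subtracted

The amplitude error in Eq. (7) corresponds to a fidelity of order $\hbar$, which is the order of the saturation value $1/N$. We therefore state the results for $M+\hbar$.

**Theorem 1.** *Let $t(x)$ lie in the window (6). Assume that it is either constant or of the form $t_s(x)+\tau+O(1)$, with $\tau$ constant. Then*

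$$M(t(x),x)+\hbar=Z(x)\,\big[E\big(t(x)-t_s(x)\big)+\hbar\big], \tag{11}$$

*where $Z\le C$ everywhere and $\operatorname{area}\{Z\le\varepsilon\}\le C\varepsilon^c$ for all $\varepsilon>0$. Moreover, for each $\nu>0$,*

$$\langle(M+\hbar)^\nu\rangle\asymp\langle(E+\hbar)^\nu\rangle,\qquad \langle\ln(M+\hbar)\rangle=\langle\ln(E+\hbar)\rangle+O(1). \tag{12}$$

The main point is the lower bound, since the leading resonances could conceivably cancel in an individual amplitude. The following lemma excludes this for most initial states. Define

$$\Phi(y,s)=\sum_{j\ge1}\left[V(T^{-j}X_y(s))-V(T^{-j}y)\right],$$

$$B(v)=\int\mathcal N_w(\xi-v)\,e^{i\sigma\Phi(y,\ell\xi)}f(X_y(\ell\xi))\,d\xi .$$

Here $y$ ranges over the torus and $w$ over a compact subinterval of $(0,\infty)$. We allow either $f\in\mathcal K$ with $1\le\ell\le\max J$, or $f=1$ with $0\le\ell\le1$. This set of parameters is compact.

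**Lemma.** *Uniformly in these parameters, $|B|\le C$ on $[-1,1]$, and the set of $v\in[-1,1]$ with $|B(v)|\le\varepsilon$ has length at most $C\varepsilon^c$.*

*Proof.* We first check that $f\in\mathcal H$ can be restricted to unstable leaves. Split $f$ with a pseudodifferential cutoff near the conormal directions of the leaves. The part near these directions lies in an ordinary Sobolev space of large positive order, so it has a trace on each leaf. The other part has wave front set away from the conormal, so its restriction is a distribution.

On leaf segments of unit length, both operations are bounded uniformly by $\|f\|_{\mathcal H}$ and finitely many derivatives of the test function. With the polynomial bounds following Eq. (5), $f\circ X_y$ is therefore a tempered distribution. By density of smooth functions, it depends continuously on $f$ and $y$.

By Eq. (5), $\Phi$ is smooth in $s$, continuous in $y$, and has polynomially bounded derivatives. Thus $B$ is entire in $v$ and depends continuously on the parameters, locally uniformly in $v$.

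Suppose $B\equiv0$. Convolution with a Gaussian is injective on tempered distributions. If $f=1$, this is already a contradiction, since the convolved function has modulus one. Otherwise $f$ vanishes on the leaf through $y$. That leaf is dense, so by continuity $f$ vanishes on every leaf. Disintegrating area along the leaves gives $\langle gf\rangle=0$ for every smooth $g$. The disintegration formula extends from smooth $f$ to $\mathcal H$ by the bounds above. Hence $f=0$, contradicting $\|f\|_{\mathcal H}=1$.

Compactness now gives $\max_{|v|\le1}|B|\ge c$ and $\max_{|v|\le20}|B|\le C$ in the complex plane. By Jensen's formula, $B$ has a bounded number of zeros $v_j$ in $|v|\le3$. Dividing them out and applying Harnack's inequality gives $|B(v)|\ge c\prod_j|v-v_j|$ on $[-1,1]$. The length estimate follows. ∎

*Proof of Theorem 1.* Fix $x$ and $t$, and put

$$n=\min(t,t_s(x)),\qquad y=T^nx,\qquad \ell=\sqrt\hbar\,J_n(x).$$

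Consider the neighboring initial points $x_v=X_x(\sqrt\hbar\,v)$ with $|v|\le1$.

The leaf coordinate based at $x_v$ differs from that based at $x$ by a shift and a factor $1+O(\sqrt\hbar)$. Also $w(t,x_v)=w(t,x)+O(\sqrt\hbar)$. Thus $m(t,x_v)$ is given by the right side of Eq. (7) with $\mathcal N_w(\xi)$ replaced by $\mathcal N_w(\xi-v)$.

Equation (5) gives the identity

$$S_tV(X_x(\sqrt\hbar\xi))=S_nV(x)+\Phi(y,\ell\xi)-\Phi(x,\sqrt\hbar\xi)+S_{t-n}V(X_y(\ell\xi)).$$

The first term is a constant phase. The third changes the integral by $O(\sqrt\hbar)$. Taking $f=f_{t-n}$ in the definition of $B$, we obtain

$$|m(t,x_v)|=\|K_\sigma^{t-n}1\|_{\mathcal H}\,|B(v)|+O(\sqrt\hbar). \tag{13}$$

By Eq. (4), this implies

$$M(t,x_v)+\hbar\asymp E(t-t_s(x))\,|B(v)|^2+\hbar .$$

Equation (8) gives $|J_j(x_v)^{-1}-J_j(x)^{-1}|\le C\sqrt\hbar$ for all $j$, so $t_s(x_v)=t_s(x)+O(1)$. Along the segment $\{x_v\}$, the time $t(x_v)$ therefore takes boundedly many values, and the bracket in Eq. (11) changes by a bounded factor. Apply the Lemma to each of these times. We find $Z(x_v)\le C$, while $Z(x_v)\le\varepsilon$ only on a set of $v$ of length at most $C\varepsilon^c$. In particular,

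$$\int_{-1}^1Z(x_v)^\nu dv\asymp1,\qquad \int_{-1}^1|\ln Z(x_v)|\,dv\le C .$$

Disintegration along leaves and Fubini's theorem give $\langle\Psi\rangle\asymp\langle\int_{-1}^1\Psi(x_v)dv\rangle$ for every $\Psi\ge0$. Taking for $\Psi$ the indicator of $\{Z\le\varepsilon\}$, then $(M+\hbar)^\nu$, and then $|\ln Z|$ proves the theorem. ∎

If $\gamma>0$, the time $t_s(x)$ is the observed length of the shoulder. Indeed, Eq. (13) gives $M\ge1-C\sqrt\hbar\,J_t(x)$ for $t<t_s$, while Eq. (11) bounds $M$ by $C[E(t-t_s)+\hbar]$. The first time at which $M$ falls below any fixed level in $(0,1)$ is thus $t_s(x)+O(1)$, for every $x$.

Now define $M_1(\tau)$ and $M_2(\tau)$ as the arithmetic and logarithmic averages of $M+\hbar$ at a time $\tau$ after the shoulder. For $0\le\tau\le(1-\delta)t_E$, Theorem 1 gives

$$M_1(\tau)\asymp M_2(\tau)\asymp(1+\tau)^{2d}e^{-\gamma(\sigma)\tau}+\hbar . \tag{14}$$

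For these maps, this proves the equality of rates expected in Ref. [5] and identifies their common value.

### D. Perturbation-independent decay and fluctuations of the shoulder

At a common time $t$, the fluctuations of $t_s(x)$ must be included. They are governed by

$$\Lambda(\beta)=-\lim_{n\to\infty}\frac1n\ln\langle J_n^{-\beta}\rangle .$$

The generalized Lyapunov exponents of Ref. [6] are $\Lambda(\beta)/\beta$.

Since $-\Lambda(\beta)$ is the topological pressure of $-(1+\beta)\ln J$, the function $\Lambda$ is analytic and concave [13]. It satisfies $\Lambda(0)=0$, $\Lambda'(0)=\lambda$ and $\Lambda'\ge\ln\min J>0$. The variable $\ln J_n$ obeys a central limit theorem with variance $\Sigma^2=-\Lambda''(0)$ per step.

Unless all periodic orbits have the same Lyapunov exponent, $\Lambda$ is strictly concave and $\Sigma>0$. An example is $F'(q)=2q+a\sin2\pi q$ with $0<|a|<1/\pi$. At its fixed points $(0,0)$ and $(\frac12,0)$, the tangent map has the different traces $4\pm2\pi a$.

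**Theorem 2.** *Let $\nu>0$, and define $\beta_\nu\ge0$ by $\Lambda(\beta_\nu)=\nu\gamma$. As $\hbar\to0$ with $t/L$ tending to a limit below $3/\lambda_{\max}$,*

$$\ln\langle(M+\hbar)^\nu\rangle=\max\Big\{-2\nu L,\ \min_{0\le\beta\le\beta_\nu}\big[\beta L-t\Lambda(\beta)\big]\Big\}+o(L), \tag{15}$$

$$\langle\ln(M+\hbar)\rangle=\max\big\{-2L,\ -\gamma\,(t-L/\lambda)_+\big\}+o(L). \tag{16}$$

*If $t/L-1/\lambda$ tends to a limit strictly between $0$ and $2/\max(\lambda_{\max},\gamma)$, then for uniformly distributed $x$,*

$$\frac{\ln M(t,x)+\gamma\,(t-L/\lambda)}{\sqrt L} \tag{17}$$

*converges in law to a centered Gaussian of variance $\gamma^2\Sigma^2/\lambda^3$.*

*Proof.* The polynomial factor in $E$ is $e^{o(L)}$. By Eq. (12), proving Eq. (15) reduces to evaluating $\langle e^{-\nu\gamma(t-t_s)_+}\rangle$. Up to a factor $t+1$, this equals

$$\max_{0\le n\le t}\ e^{-\nu\gamma(t-n)}\operatorname{area}\{t_s\ge n\}. \tag{18}$$

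For $n\ge1$, the condition $t_s\ge n$ means $J_{n-1}<e^L$. Markov's inequality bounds the area by $e^{\beta L-n\Lambda(\beta)+o(L)}$ for each $\beta\ge0$. If $\beta\le\beta_\nu$, then $\Lambda(\beta)\le\nu\gamma$. Every term of (18) is then at most $e^{\beta L-t\Lambda(\beta)+o(L)}$, which is the upper bound.

For the lower bound, suppose first that $\lim t/L\le1/\lambda$. The minimum in Eq. (15) is then $o(L)$. Take $n=\lfloor(1-\varepsilon)t\rfloor$. By the ergodic theorem the area in (18) tends to one, and we let $\varepsilon\to0$.

Otherwise let $\beta$ be the limiting minimizer and put $n_*=L/\Lambda'(\beta)$. Up to $o(L)$, either $n_*=t$, or $\beta=\beta_\nu$ and $n_*\le t$. In both cases,

$$\beta L-n_*\Lambda(\beta)-\nu\gamma(t-n_*)=\beta L-t\Lambda(\beta)+o(L).$$

By the Gärtner–Ellis theorem [16], the set where $n^{-1}\ln J_n$ lies in any fixed neighborhood of $\Lambda'(\beta)$ has area at least $e^{n[\beta\Lambda'(\beta)-\Lambda(\beta)]-o(n)}$. For $n=\lfloor(1-\varepsilon)n_*\rfloor$ and a small enough neighborhood, its points have $J_n<e^L$. Inserting this into (18) and letting $\varepsilon\to0$ proves Eq. (15).

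The ratio $t_s/L$ is bounded and tends to $1/\lambda$ almost everywhere. Equation (16) thus follows from Eq. (12).

Finally, $\{t_s>n\}=\{\ln J_n<L\}$. The central limit theorem therefore makes $(t_s-L/\lambda)/\sqrt L$ asymptotically Gaussian with variance $\Sigma^2/\lambda^3$. Under the last hypothesis, with probability tending to one, $t$ lies in the window (6) and $E(t-t_s)$ exceeds $\hbar$ by a power of $1/\hbar$. Equation (11) then gives $\ln M=-\gamma(t-t_s)+O(\ln L)$ with probability tending to one. This proves the limit law for (17). ∎

Assume $\gamma>0$ and $\Sigma>0$, and put $t_*=L/\Lambda'(\beta_1)>L/\lambda$. Within its range of validity and above saturation, Eq. (15) describes three stages of the mean fidelity, up to factors $\hbar^{o(1)}$.

1. For $t<L/\lambda$, there is no decay.
2. For $L/\lambda<t<t_*$, the minimizer solves $\Lambda'(\beta)=L/t$. The decay is independent of both $V$ and $\sigma$. Its instantaneous rate $\Lambda(\beta)$ rises from $0$ to $\gamma$.
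3. For $t>t_*$, one has $\langle M\rangle\approx\hbar^{-\beta_1/2}e^{-\gamma t}$.

All three stages lie in that range if, for example, $\Lambda'(\beta_1)>\lambda_{\max}/3$ and $\gamma(t_*-L/\lambda)<2L$.

The second stage is produced by rare initial states whose shoulders have not yet ended. It is absent from the logarithmic average (16). In the third stage, as long as both averages are above saturation, the arithmetic average exceeds the logarithmic one by

$$\hbar^{-(\beta_1-\gamma/\lambda)/2+o(1)}. \tag{19}$$

This factor diverges, because strict concavity gives $\gamma=\Lambda(\beta_1)<\lambda\beta_1$. At fixed $\sigma$, the mean therefore remains unrepresentative after the Ehrenfest time $L/\lambda$ of Ref. [6], even for arbitrarily weak perturbations with $\gamma>0$.

### E. Properties of $\gamma(\sigma)$ and relation to the crossover

Let $D=\lim_{\tau\to\infty}\tau^{-1}\operatorname{Var}(S_\tau V)$.

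**Theorem 3.** *For every smooth real $V$, the following statements hold.*

*(a) As $\sigma\to0$, $\gamma(\sigma)=D\sigma^2+O(\sigma^4)$.*

*(b) For $0\le g<\infty$, the set $\{\sigma:\gamma(\sigma)=g\}$ has no finite accumulation point, unless $e^{-g}$ is a product of two resonances of $K_0$. If $D>0$, the conclusion also holds for $g=0$.*

*(c) For every $a>0$,*

$$\int_{-\infty}^{\infty}\frac{a}{\pi(\sigma^2+a^2)}\,\gamma(\sigma)\,d\sigma\le2\lambda_{\max}. \tag{20}$$

Part (a) recovers the known golden rule [2,3]. The proof of (c) adapts Herman's subharmonicity argument [17].

*Proof.* (a) Since $T$ is mixing, $1$ is a simple resonance of $K_0$ and the only one on the unit circle. The family $K_\sigma$ is analytic in $\sigma$. Near $\sigma=0$ it thus has a simple leading eigenvalue $z(\sigma)$, whose projector does not annihilate $1$. Differentiating the expansion of $\langle K_\sigma^\tau1\rangle$ twice gives

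$$\ln z(\sigma)=i\sigma\langle V\rangle-D\sigma^2/2+O(\sigma^3).$$

The claim follows because $\gamma=-\ln[z(\sigma)z(-\sigma)]$ is even and analytic.

(b) Let $\mathcal Z$ be the set of real $\sigma$ for which a resonance of $K_\sigma$ and a resonance of $K_{-\sigma}$ have product $e^{-g}$. It contains the level set, as one sees by choosing the pair $z,\bar z$. All resonances have modulus at most one, so both members of any such pair have modulus at least $e^{-g}$.

Near a real $\sigma_0$, choose a circle of radius less than $e^{-g}$ that encloses the essential spectra of $K_{\pm\sigma_0}$ and avoids their eigenvalues. The parts of $K_{\pm\sigma}$ outside this circle are finite matrices $R_\pm(\sigma)$, analytic in $\sigma$. Locally, $\mathcal Z$ is the zero set of

$$\det\left[R_+(\sigma)\otimes R_-(\sigma)-e^{-g}\right].$$

The set of accumulation points of $\mathcal Z$ is therefore both open and closed. Either it is empty or $\mathcal Z=\mathbb R$. In the second case $0\in\mathcal Z$, which is the stated exception. For $g=0$ and $D>0$, the proof of (a) shows that small nonzero $\sigma$ do not belong to $\mathcal Z$.

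(c) Let $S_\tau V$ attain its maximum $b_\tau$ at $x_\tau$, and put

$$C_\tau(\sigma)=\big\langle e^{i\sigma(S_\tau V-b_\tau)}\big\rangle .$$

This function is analytic and bounded by one in the closed lower half-plane.

Consider the points whose orbits stay within a small fixed distance of the orbit of $x_\tau$ for $\tau$ steps. They have area at least $c/J_\tau(x_\tau)$, and they satisfy $S_\tau V\ge b_\tau-C$ [13]. Hence $C_\tau(-ia)\ge ce^{-Ca}/\max J_\tau$. The Poisson inequality for the subharmonic function $\ln|C_\tau|$ gives

$$\int\frac{a}{\pi(\sigma^2+a^2)}\left[-\frac1\tau\ln|C_\tau(\sigma)|\right]d\sigma\le\lambda_{\max}+o(1).$$

The bracket is nonnegative. By Eq. (3), its lower limit as $\tau\to\infty$ is at least $\gamma(\sigma)/2$. Fatou's lemma yields Eq. (20). ∎

In particular, if $D>0$, then $0<\gamma<\infty$ for almost every $\sigma$. Letting $a\to\infty$ in Eq. (20) gives $\liminf_{\sigma\to\infty}\gamma(\sigma)\le2\lambda_{\max}$, so the golden rule growth breaks down for every such perturbation.

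For a linear map, this yields resonances of modulus at least $e^{-\lambda-\varepsilon}$ at arbitrarily large real $\sigma$. The closest earlier deterministic bound known to us is Naud's $e^{-5\lambda/2-\varepsilon}$, proved for analytic $V$ along integer frequencies [18].

For the linear map $F_0=0$, correlations of smooth functions decay faster than any exponential. The only resonance of $K_0$ is then $1$, and every finite positive level set of $\gamma$ is discrete. Resonances outside any fixed disk depend continuously on the map [19]. Thus, for $F_0$ sufficiently small in $C^\infty$, all resonances of $K_0$ other than $1$ have modulus below $e^{-\lambda}$.

For these maps and every smooth $V$, part (b) shows that $\gamma(\sigma)$ takes any given value in $(0,\lambda]$ only on a discrete set. There is no exact plateau at $\lambda$, nor at the generalized exponent $\Lambda(1)$.

## IV. Conclusions and Discussions

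For the maps studied here, the semiclassical fidelity at fixed $\sigma$ is governed by two classical objects. The shoulder time $t_s(x)$ depends on the initial state but not on the perturbation. The rate $\gamma(\sigma)$ depends on the perturbation but not on the initial state.

Once the shoulders are subtracted, the arithmetic and logarithmic averages agree up to constants, as in Eq. (14). Logarithmic averaging therefore does not restore the Lyapunov exponent. For weakly nonlinear maps, the law $\min(\Gamma,\lambda)$ is not exact even as $\hbar\to0$.

At a common time, rare long shoulders dominate the mean. They produce the perturbation-independent stage of Eq. (15) and the power-law gap (19) between the mean and the typical fidelity.

The proofs use uniform hyperbolicity and do not cover the kicked top. In the data of Ref. [5], $L/\lambda$ is about two kicks, so the time scales distinguished here are not separated. Our constants also depend on $\sigma$. The results are therefore compatible with the Lyapunov-type laws proposed for $\kappa\gg\hbar$ [4,6,7], and with an approximate plateau of $\gamma(\sigma)$ at large $\sigma$. We have not determined the limit of $\gamma(\sigma)$ as $\sigma\to\infty$, or the fidelity beyond the window (6).
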